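\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\cI}{\mathcal I}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\Pois}{\operatorname{Pois}}
\title{\bfseries A short proof of the Gumbel law for the\\
largest bulk gap of the complex Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
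\maketitle

\begin{abstract}
Let \(M_n(B)\) be the maximal nearest-neighbour distance among those
eigenvalues of an \(n\times n\) complex Ginibre matrix that fall in a bulk
set \(B\). Moreillon showed that
\(\beta_n^{3/4}(\sqrt n\,M_n(B)-\beta_n^{1/4})\) has a Gumbel limit for an
explicit sequence \(\beta_n\), building on a Poisson approximation of Lopatto
and Otto and on Charlier's asymptotics for hole probabilities. We give a short
proof that uses neither. The Poisson limit comes from factorial moments, and
the hole probability, including its constant term, from a single Laplace
integral.
\end{abstract}

\section{Introduction and main results}

\subsection{The complex Ginibre ensemble}

Consider an \(n\times n\) matrix whose entries are independent centered
complex Gaussian variables of variance \(1/n\), and let \(\xi_n\) be the set
of its eigenvalues. Ginibre \cite{Ginibre} computed the correlation functions
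of \(\xi_n\) and found that they are determinants. For large \(n\) the
eigenvalues fill the unit disk with density \(n/\pi\), so neighbours are
usually at distance of order \(n^{-1/2}\). We are interested in the
eigenvalues of the bulk that are farthest from all the others.

\subsection{Extreme spacings and hole probabilities}

In one dimension, Soshnikov \cite{Soshnikov} and Ben Arous and Bourgade
\cite{BB} proved Poisson limits for the smallest gaps of determinantal
processes. The largest gaps of the CUE and GUE were located to leading order
in \cite{BB}, and their fluctuations were found by Feng and Wei \cite{FW}.
See \cite{CharlierLargest,FM} for other unitary-invariant ensembles and for
zeros of stationary Gaussian processes.

In the plane, Otto \cite{Otto} proved a Poisson approximation for the isolated
points of the infinite Ginibre process, by means of couplings of Palm
measures. Lopatto and Otto \cite{LO} did the same for \(\xi_n\), and deduced
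that the largest bulk gap is asymptotic to \(n^{-1/2}(4\log n)^{1/4}\). To see
fluctuations one also needs the probability of a large empty disk up to a
factor \(1+o(1)\). The first four terms of its logarithm are due to Forrester
\cite{Forrester}, and the expansion through the constant term to Charlier
\cite{Charlier}; related hard-wall expansions are proved in \cite{AFLS}.

Moreillon \cite{Moreillon} combined these ingredients to obtain the Gumbel
law. His argument starts from the theorem of \cite{LO}, in which the isolation
radius depends on the point. It passes to a common radius through a relative
comparison of Fredholm determinants and a sandwich argument, and it revisits
the estimates of \cite{Charlier} to make them uniform in the radius.

\subsection{The contribution of this paper}

We reprove all the main results of \cite{Moreillon} from the determinantal
formula, using only classical facts: the inequalities of Hadamard, Fischer and
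Weyl, the expansions of Stirling and Barnes, and the method of moments. Two
observations keep the proof short.

First, the relevant disks have area \(O(\sqrt{\log n})\) on the microscopic
scale. The inclusion--exclusion series for the density of \(k\) isolated
points can therefore be estimated term by term, at a cost of only
\(n^{o(1)}\). One such estimate removes the dependence on \(n\) from the
kernel and also decouples distant disks. No couplings or point-dependent radii
are needed.

Second, each factor of the hole probability is an explicit prefactor times an
average \(\E e^{-\Delta}\) with \(\Delta\ge0\). Jensen's inequality evaluates
this average, with summable errors, in the large-deviation range and the
transition range at once. There are thus no intermediate ranges to match.

Several ideas are borrowed. Factorial moments are the usual tool for extreme
gaps \cite{BB,FW}, and \cite{FW} combines them with negative correlation and a
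splitting of hole probabilities. Separating points at distance \(\log n\) and
treating close pairs by negative correlation, with a gain of \(n^{-1/16}\),
comes from \cite{Otto,LO}. Lemma~\ref{lem:stable} is a variant of the standard
continuity estimate for Fredholm determinants \cite[Section~3.4]{AGZ}.
Expanding the factors of the hole probability and then summing by
Euler--Maclaurin is the strategy of \cite{Forrester,Charlier,AFLS}.

\subsection{Organization and notation}

The results are stated below. Section~2 collects the determinantal facts,
Section~3 evaluates the hole probability, Section~4 proves the Poisson limit,
and Section~5 derives the extreme-value theorems.

Let \(D_r(a)\) be the closed disk with centre \(a\) and radius \(r\). We fix a
Borel set \(B\) with
\begin{equation}\label{eq:B}
 |B|>0,\qquad \overline B\subset\{z:|z|<1\},
\end{equation}
where \(|B|\) denotes area. (The further condition \(|\partial B|=0\) of
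\cite{Moreillon} is not needed.) For \(z\in\xi_n\) put
\(d_n(z)=\min_{w\in\xi_n\setminus\{z\}}|z-w|\). Let \(M_{n,k}\) be the
\(k\)th largest of the numbers \(d_n(z)\), \(z\in\xi_n\cap B\), or \(0\) if
there are fewer than \(k\) of them, and let \(M_n(B)=M_{n,1}\). Set
\begin{equation}\label{eq:Q}
 Q(k,t)=\frac1{\Gamma(k)}\int_t^\infty y^{k-1}e^{-y}\dd y
 =\Pp\{\Pois(t)<k\}
\end{equation}
and
\[
 q(r)=\prod_{k\ge2}Q(k,r^2),\qquad \Psi(r)=-\log q(r),\qquad
 L_n=\log\frac{n|B|}{\pi}.
\]
The number \(q(r)\) is the reduced-Palm hole probability of the infinite
Ginibre process (see Lemma~\ref{lem:disk}). Since
\(\sum_{k\ge1}(1-Q(k,t))=t\), the product converges locally uniformly. Each
factor decreases strictly from \(1\) to \(0\), so \(\Psi\) is an increasing
homeomorphism of \([0,\infty)\).

\begin{theorem}[Tail-transform normalization]\label{thm:main}
Assume \eqref{eq:B}. For all \(x\in\R\),
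\[
 \Pp\{\Psi(\sqrt n\,M_n(B))-L_n\le x\}\longrightarrow e^{-e^{-x}}.
\]
\end{theorem}

The explicit centering involves three constants, which we write in the form
used in \cite{Moreillon}. With \(F(y)=\log(\frac12\erfc y)\), let
\begin{align*}
 a_2&=2-\tfrac12\log(2\pi),\\
 a_1&=\sqrt2\int_\R\Bigl[F(y)
   +\one_{\{y>0\}}\bigl(y^2+\log(2\sqrt\pi\,y)\bigr)\Bigr]\dd y,\\
 a_0&=\tfrac14\log(2\pi)-\zeta'(-1)-2J,
\end{align*}
where \(J\), denoted \(J_-+J_+\) in \cite{Moreillon}, is
\[
 J=\int_\R\Bigl[2yF(y)+\frac{e^{-y^2}(1-5y^2)}{3\sqrt\pi\,\erfc y}
 +\one_{\{y>0\}}\Bigl(\frac{11}3y^3+2y\log(2\sqrt\pi\,y)+\frac y2\Bigr)
 \Bigr]\dd y .
\]

\begin{theorem}[Hole asymptotics]\label{thm:hole}
As \(r\to\infty\),
\[
 \log q(r)=-\frac{r^4}4-r^2\log r+a_2r^2+a_1r+\frac23\log r+a_0
 +O\Bigl(\frac{\log^7r}{r}\Bigr).
\]
\end{theorem}

The error term in \cite{Moreillon} is \(O(r^{-1/6})\). For large \(n\), put
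\(u=2\sqrt{L_n}\), \(\ell=\log u\) and
\begin{equation}\label{eq:beta}
 \beta_n=u^2-2u\ell+4a_2u+4a_1\sqrt u+2\ell^2
 +\Bigl(\frac{10}3-8a_2\Bigr)\ell+8a_2^2-4a_2+4a_0 .
\end{equation}

\begin{theorem}[Explicit normalization]\label{thm:explicit}
Assume \eqref{eq:B}. For all \(x\in\R\), both
\[
 \Pp\{n^2M_n(B)^4\le\beta_n+4x\}\qquad\text{and}\qquad
 \Pp\bigl\{\beta_n^{3/4}\bigl(\sqrt n\,M_n(B)-\beta_n^{1/4}\bigr)\le x\bigr\}
\]
converge to \(e^{-e^{-x}}\). In particular,
\(nM_n(B)^2=2\sqrt{L_n}-\frac12\log L_n+4-\log(4\pi)+o_{\Pp}(1)\).
\end{theorem}

\begin{corollary}[Order statistics]\label{cor:kth}
Assume \eqref{eq:B}. For all \(k\ge1\) and \(x\in\R\),
\[
 \Pp\{\Psi(\sqrt n\,M_{n,k})-L_n\le x\}\longrightarrow
 e^{-e^{-x}}\sum_{j=0}^{k-1}\frac{e^{-jx}}{j!}.
\]
\end{corollary}

\section{Ginibre kernels and Palm holes}

\subsection{The kernels}

We work with the dilated process \(\eta_n=\sqrt n\,\xi_n\) and the measure
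\(\mathrm dA=\mathrm d^2z/\pi\). The functions
\(\varphi_j(z)=z^je^{-|z|^2/2}/\sqrt{j!}\), \(j\ge0\), are orthonormal in
\(L^2(\C,A)\), and define the projection kernels
\[
 K_n(z,w)=\sum_{j<n}\varphi_j(z)\overline{\varphi_j(w)},\qquad
 K(z,w)=\sum_{j\ge0}\varphi_j(z)\overline{\varphi_j(w)}
 =e^{z\bar w-|z|^2/2-|w|^2/2}.
\]
For a kernel \(S\) and a tuple \(\bz=(z_1,\dots,z_k)\), let \(S[\bz]\) be the
matrix \((S(z_i,z_j))\). Ginibre's formula \cite[Theorem~4.3.10]{HKPV} states
that for bounded measurable \(f\),
\begin{equation}\label{eq:corr}
 \E\sum_{z_1,\dots,z_k\in\eta_n\text{ distinct}}f(\bz)
 =\int_{\C^k}f(\bz)\det K_n[\bz]\dd A^k(\bz).
\end{equation}
Note that \(K_n(z,z)\le K(z,z)=1\) and \(|K(z,w)|=e^{-|z-w|^2/2}\). Also
\(\sum_{j\ge n}|\varphi_j(z)|^2=\Pp\{\Pois(|z|^2)\ge n\}\). By the
Cauchy--Schwarz and Chernoff inequalities, for fixed \(0<\sigma<1\),
\begin{equation}\label{eq:bulk}
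 |K(z,w)-K_n(z,w)|\le(\sigma^2e^{1-\sigma^2})^n=:e^{-cn}
 \qquad(|z|,|w|\le\sigma\sqrt n),
\end{equation}
with \(c>0\).

\subsection{Fredholm determinants and reduced-Palm holes}

Let \(S\) be the continuous kernel of an orthogonal projection, and let \(V\)
be a bounded Borel set. The operator \(S_V=\one_VS\one_V\) is trace class,
with eigenvalues \(1\ge\lambda_1(S_V)\ge\lambda_2(S_V)\ge\dots\ge0\), and
\cite[Chapter~3]{Simon}
\begin{equation}\label{eq:fredholm}
 \det(I-S_V)=\prod_{j\ge1}\bigl(1-\lambda_j(S_V)\bigr)
 =\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{V^m}\det S[\bw]\dd A^m(\bw).
\end{equation}
Fischer's inequality \cite[Section~7.8]{HJ} bounds the determinant of a
positive semidefinite matrix by the product of the determinants of its
diagonal blocks; Hadamard's inequality is the case of \(1\times1\) blocks.
Applying it to finite-dimensional compressions of \(I-S_V\) and passing to the
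limit gives
\begin{equation}\label{eq:fischer}
 \det(I-S_V)\le\prod_i\det(I-S_{V_i})
 \qquad\text{for disjoint }V_0,\dots,V_p\subset V.
\end{equation}
Here we have dropped the factor belonging to \(V\setminus\bigcup_iV_i\), which
is at most \(1\).

For \(\bz\in\C^k\), let \(K^{\bz}\) be \(K\) minus the orthogonal projection
onto the span of the functions \(K(\cdot,z_i)\). This is again a projection;
it is the reduced-Palm kernel at \(\bz\) \cite{ST}. Since \(K[\bz,\bw]\) is
the Gram matrix of the functions \(K(\cdot,z_i)\) and \(K(\cdot,w_j)\),
\begin{equation}\label{eq:gram}
 \det K[\bz,\bw]=\det K[\bz]\,\det K^{\bz}[\bw].
\end{equation}

\begin{lemma}[Palm holes in a disk]\label{lem:disk}
Let \(V=D_\rho(a)\). Then \(\det(I-K^a_V)=q(\rho)\), and for every
\(\bz\in\C^k\),
\[
 \det(I-K^{\bz}_V)\le e^{k\rho^2}q(\rho).
\]
\end{lemma}

\begin{proof}
We may take \(a=0\), because
\(K(z+a,w+a)=e^{i\operatorname{Im}(z\bar a)}K(z,w)
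e^{-i\operatorname{Im}(w\bar a)}\). The \(\varphi_j\) are then orthogonal on
\(V\), so
\[
 \lambda_j(K_V)=\int_V|\varphi_{j-1}|^2\dd A=1-Q(j,\rho^2),\qquad j\ge1.
\]
The kernel \(K^0\) is obtained from \(K\) by deleting \(\varphi_0\), which
proves the identity. Next, \(K-K^{\bz}\) has rank at most \(k\), so Weyl's
inequality (the min--max principle) gives
\(\lambda_j(K_V^{\bz})\ge\lambda_{j+k}(K_V)\). Hence
\(\det(I-K_V^{\bz})\le\prod_{j>k}Q(j,\rho^2)\). This is at most
\(e^{k\rho^2}q(\rho)\), since \(Q(j,\rho^2)\ge e^{-\rho^2}\) for all \(j\).
\end{proof}

\section{The sharp hole asymptotics}

\subsection{Two profile functions}

For \(s\in\R\) and \(j\ge0\), let
\(\mu_j(s)=\int_0^\infty w^je^{-sw-w^2/2}\dd w\), and define
\begin{equation}\label{eq:hg}
 h(s)=\log\frac{\mu_0(s)}{\sqrt{2\pi}}-\frac{s^2}2\one_{\{s<0\}},\qquad
 g(s)=-\frac{\mu_3(s)}{6\mu_0(s)}-\frac{s^3+3s}6\one_{\{s<0\}}.
\end{equation}
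We have \(\mu_0(s)=\sqrt{\pi/2}\,e^{s^2/2}\erfc(s/\sqrt2)\) and
\(\mu_j'=-\mu_{j+1}\). Integration by parts gives \(\mu_1=1-s\mu_0\) and
\(\mu_3=s^2+2-(s^3+3s)\mu_0\). Thus, with \(s_+=\max(s,0)\),
\begin{equation}\label{eq:hg2}
 h(s)=F\Bigl(\frac s{\sqrt2}\Bigr)+\frac{s_+^2}2,\qquad
 h'(s)=s_+-\frac1{\mu_0(s)},\qquad
 g(s)=\frac{(s^2+2)h'(s)+s_+}6 .
\end{equation}
So \(h,h',g\) are continuous, and smooth on each closed half-line. As
\(s\to-\infty\), the functions \(h,h',h'',g,g'\) are all \(O(e^s)\), by
\eqref{eq:hg2}. As \(s\to+\infty\), expanding \(e^{-w^2/2}\) gives
\begin{equation}\label{eq:mu}
 \mu_j(s)=j!\,s^{-j-1}-\tfrac12(j+2)!\,s^{-j-3}+O(s^{-j-5}).
\end{equation}
By \eqref{eq:hg} and \(\mu_j'=-\mu_{j+1}\), it follows that
\begin{equation}\label{eq:tails}
 \begin{gathered}
 h(s)=-\log(s\sqrt{2\pi})-s^{-2}+O(s^{-4}),\qquad
 h'(s)=-s^{-1}+2s^{-3}+O(s^{-5}),\\
 h''(s)=O(s^{-2}),\qquad g(s)=O(s^{-3}),\qquad g'(s)=O(s^{-4}).
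 \end{gathered}
\end{equation}
In particular \(h''\), \(g\), \(g'\) and
\(\chi(s):=h(s)+\one_{\{s>0\}}\log(s\sqrt{2\pi})\) are integrable on \(\R\).

\begin{lemma}[The constants]\label{lem:constants}
We have \(a_1=\int_\R\chi\) and
\(a_0=1+\frac14\log(2\pi)-\zeta'(-1)+\int_\R g\).
\end{lemma}

\begin{proof}
Substitute \(y=s/\sqrt2\) in the definitions of \(a_1\) and \(J\). By
\eqref{eq:hg2}, \(F(y)=h-s_+^2/2\) and
\(e^{-y^2}/(\sqrt\pi\erfc y)=(s_+-h')/\sqrt2\). This gives
\(a_1=\int\chi\) and
\[
 J=\int_\R\Bigl[s\chi+\frac{(5s^2-2)h'+5s_+}{12}\Bigr]\dd s,
\]
where the integrand is \(O(s^{-3})\) at \(+\infty\) by \eqref{eq:tails}.
Twice this integrand plus \(g\) equals
\(2s\chi+s^2h'+s_+=(s^2\chi)'\). The continuous function \(s^2\chi\) tends to
\(0\) at \(-\infty\) and to \(-1\) at \(+\infty\). Hence \(-2J=1+\int g\).
\end{proof}

Up to normalization, the two halves of \(\int g\) are the constants
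\(\beta^{\rm in}\) and \(\beta^{\rm out}\) of \cite{AFLS}, which are compared
with Charlier's integrals in Section~2.4 of that paper.

\subsection{One expansion for all the factors}

For large \(r\), put
\[
 s_k=r-\frac kr,\qquad
 p_k=\frac{\sqrt{2\pi}\,r^{2k-1}e^{-r^2}}{\Gamma(k)} .
\]

\begin{lemma}[Summable errors]\label{lem:factor}
Define \(\varepsilon_k\), \(k\ge1\), by
\[
 \log Q(k,r^2)=\one_{\{k\le r^2\}}\log p_k+h(s_k)+\frac{g(s_k)}r
 +\varepsilon_k .
\]
Then \(\sum_{k\ge1}|\varepsilon_k|=O(r^{-1}\log^7r)\).
\end{lemma}

\begin{proof}
Write \(s=s_k\) and \(T=2\log r\). The substitution \(y=r^2e^{w/r}\) in
\eqref{eq:Q} gives the exact formula
\begin{equation}\label{eq:laplace}
 Q(k,r^2)=\frac{p_k}{\sqrt{2\pi}}
 \int_0^\infty e^{-sw-r^2(e^{w/r}-1-w/r)}\dd w
 =p_k\,\frac{\mu_0(s)}{\sqrt{2\pi}}\,\E e^{-\Delta}.
\end{equation}
Here \(\Delta=r^2(e^{W/r}-1-W/r)-W^2/2\), and \(W\) is a random variable with
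density \(e^{-sw-w^2/2}/\mu_0(s)\) on \((0,\infty)\). By Taylor's theorem,
\[
 0\le\Delta\le\frac{W^3e^{W/r}}{6r},\qquad
 0\le\Delta-\frac{W^3}{6r}\le\frac{W^4e^{W/r}}{24r^2}.
\]
Jensen's inequality, together with \(\log t\le t-1\) and
\(e^{-\Delta}\le1-\Delta+\Delta^2/2\), gives
\(0\le\log\E e^{-\Delta}+\E\Delta\le\frac12\E\Delta^2\). Since
\(\E[W^je^{2W/r}]=\mu_j(s-2/r)/\mu_0(s)\), we obtain
\begin{equation}\label{eq:jensen}
 \Bigl|\log\E e^{-\Delta}+\frac{\mu_3(s)}{6r\mu_0(s)}\Bigr|
 \le\frac{\mu_4(s-2/r)+\mu_6(s-2/r)}{r^2\mu_0(s)} .
\end{equation}

If \(s\ge0\), that is, \(k\le r^2\), the left side of \eqref{eq:jensen} is
exactly \(|\varepsilon_k|\). By \eqref{eq:mu}, the right side is
\(O(r^{-2}(1+s)^{-4})\).

Suppose \(-T\le s<0\). For \(t\le0\), completing the square shows that
\(\mu_0(t)\ge e^{t^2/2}\) and \(\mu_j(t)\le C_j(1+|t|)^je^{t^2/2}\). So the
right side of \eqref{eq:jensen} is \(O(T^6/r^2)\). Stirling's formula, with
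\(k=r^2-rs\), gives
\[
 \log p_k=-\Bigl(r^2-rs-\frac12\Bigr)\log\Bigl(1-\frac sr\Bigr)-rs+O(r^{-2})
 =-\frac{s^2}2-\frac{s^3+3s}{6r}+O\Bigl(\frac{T^4}{r^2}\Bigr).
\]
These are the terms carrying \(\one_{\{s<0\}}\) in \eqref{eq:hg}. Hence
\(\varepsilon_k=O(T^6/r^2)\).

Finally, if \(s<-T\), Chernoff's bound gives
\[
 1-Q(k,r^2)=\Pp\{\Pois(r^2)\ge k\}\le e^{r^2(e^{1/r}-1)-k/r}\le e^{1+s}.
\]
Since \(h(s)\) and \(g(s)\) are also \(O(e^s)\), we get
\(\varepsilon_k=O(e^s)\).

The points \(s_k\) have spacing \(1/r\). The three cases therefore contribute
\(O(1/r)\), \(O(T^7/r)\) and \(O(re^{-T})=O(1/r)\) to the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
Since \(Q(1,r^2)=e^{-r^2}\), we have
\(\log q(r)=r^2+\sum_{k\ge1}\log Q(k,r^2)\). We sum the three main terms of
Lemma~\ref{lem:factor}.

Let \(N=\lfloor r^2\rfloor\) and \(\theta=r^2-N\). Barnes' expansion
\cite[\S5.17]{DLMF} reads
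\[
 \sum_{k=1}^N\log\Gamma(k)=\frac{N^2}2\log N-\frac34N^2+\frac N2\log(2\pi)
 -\frac1{12}\log N+\zeta'(-1)+O(N^{-1}).
\]
Using \(\frac{N^2}2\log(1+\theta/N)=N\theta/2-\theta^2/4+O(N^{-1})\), we find
\begin{align}
 \sum_{k=1}^N\log p_k
 &=\frac{N^2}2\log\frac{r^2}N-Nr^2+\frac34N^2+\frac1{12}\log N-\zeta'(-1)
 +O(N^{-1})\notag\\
 &=-\frac{r^4}4+\frac16\log r-\zeta'(-1)+O(r^{-2}).\label{eq:sum1}
\end{align}
Next apply the trapezoidal rule with nodes \(r=s_0>s_1>\cdots\). Since \(h''\)
is integrable,
\[
 \sum_{k\ge1}h(s_k)=r\int_{-\infty}^rh-\frac{h(r)}2+O(r^{-1}).
\]
By Lemma~\ref{lem:constants} and \eqref{eq:tails},
\(\int_{-\infty}^rh=a_1+r^{-1}-r\log(r\sqrt{2\pi})+r+O(r^{-3})\). Therefore
\begin{equation}\label{eq:sum2}
 \sum_{k\ge1}h(s_k)=-r^2\log r+(a_2-1)r^2+a_1r+1+\frac12\log r
 +\frac14\log(2\pi)+O(r^{-1}).
\end{equation}
Lastly, since \(g'\) is integrable and \(g(s)=O(s^{-3})\) at \(+\infty\),
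\begin{equation}\label{eq:sum3}
 \frac1r\sum_{k\ge1}g(s_k)=\int_\R g+O(r^{-1}).
\end{equation}
Add \(r^2\), \eqref{eq:sum1}, \eqref{eq:sum2} and \eqref{eq:sum3}. By
Lemma~\ref{lem:constants}, the constant term is \(a_0\).
\end{proof}

\section{The Poisson limit for isolated points}

\subsection{The density of isolated points}

Let
\[
 N_n(r)=\#\{z\in\xi_n\cap B:\sqrt n\,d_n(z)>r\},
\]
and write \((N)_k=N(N-1)\cdots(N-k+1)\). For \(\bz\in\C^k\), put
\(U=\bigcup_iD_r(z_i)\). For a kernel \(S\) on \(U\), set
\begin{equation}\label{eq:I}
 \cI_S(\bz)=\sum_{m\ge0}\frac{(-1)^m}{m!}
 \int_{U^m}\det S[\bz,\bw]\dd A^m(\bw).
\end{equation}
We only use positive semidefinite kernels with \(S(z,z)\le1\). For these the
determinants lie in \([0,1]\) by Hadamard's inequality, so the series
converges absolutely.

Distinct points \(z_1,\dots,z_k\) of \(\eta_n\) all have nearest-neighbour
distance greater than \(r\) if and only if their mutual distances exceed \(r\)
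and the number \(Y\) of other points in \(U\) is zero. Insert the finite sum
\(\one_{\{Y=0\}}=\sum_m(-1)^m(Y)_m/m!\) and apply \eqref{eq:corr}. This gives
\begin{equation}\label{eq:moment}
 \E(N_n(r))_k=\int_\Omega\cI_{K_n}\dd A^k,\qquad
 \Omega=\{\bz\in(\sqrt nB)^k:|z_i-z_j|>r\text{ for }i\ne j\}.
\end{equation}
For the kernel \(K\), formulas \eqref{eq:fredholm} and \eqref{eq:gram} give
\begin{equation}\label{eq:IK}
 \cI_K(\bz)=\det K[\bz]\,\det(I-K_U^{\bz}).
\end{equation}
In particular, for \(k=1\), Lemma~\ref{lem:disk} gives \(\cI_K(z)=q(r)\).

\begin{lemma}[Changing the kernel]\label{lem:stable}
Let \(S,S'\) be positive semidefinite kernels on \(U\) whose diagonal values
are at most \(1\). If \(|S-S'|\le\delta\) on \(U\times U\), then
\[
 |\cI_S(\bz)-\cI_{S'}(\bz)|\le C_k\,\delta\,e^{2kr^2}.
\]
\end{lemma}

\begin{proof}
Any convex combination of \(S[\bz,\bw]\) and \(S'[\bz,\bw]\) is positive
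semidefinite with diagonal entries at most \(1\). Its adjugate is positive
semidefinite as well, and has diagonal entries at most \(1\) by Hadamard's
inequality. So all cofactors have modulus at most \(1\). Differentiating along
the segment shows that the two determinants differ by at most
\((k+m)^2\delta\le C_k2^m\delta\). Now sum over \(m\), using
\(A(U)\le kr^2\).
\end{proof}

\subsection{Convergence of the factorial moments}

\begin{proposition}[Poisson limit]\label{prop:poisson}
Assume \eqref{eq:B}, and suppose that \(\Psi(r_n)-L_n\to x\in\R\). Then
\(N_n(r_n)\) converges in distribution to \(\Pois(e^{-x})\).
\end{proposition}

\begin{proof}
By the method of moments, it suffices to show that
\(\E(N_n(r_n))_k\to e^{-kx}\) for each fixed \(k\ge1\). Write \(r=r_n\). The
hypothesis says that \(A(\sqrt nB)\,q(r)\to e^{-x}\). The leading term of
Theorem~\ref{thm:hole} then gives \(r^4\sim4\log n\), and hence
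\begin{equation}\label{eq:scales}
 q(r)=O(n^{-1}),\qquad q(r/2)=n^{-1/16+o(1)},\qquad e^{r^2}=n^{o(1)}.
\end{equation}
Take \(n\) so large that \(\log n>4r\) and that, for some fixed \(\sigma<1\),
all the sets \(U\) with \(\bz\in\Omega\) lie in \(D_{\sigma\sqrt n}(0)\). By
\eqref{eq:bulk} and Lemma~\ref{lem:stable}, replacing \(K_n\) by \(K\) in
\eqref{eq:moment} changes the integral by at most
\(n^{k+o(1)}e^{-cn}=o(1)\). It remains to integrate \(\cI_K\) over
\(\Omega\).

\emph{Separated tuples.} Let \(\Omega_0\subset\Omega\) consist of the tuples
whose mutual distances all exceed \(\log n\). For \(\bz\in\Omega_0\), let
\(S(z,w)=K(z,w)\) when \(z\) and \(w\) lie in the same disk \(D_r(z_i)\), and
\(S(z,w)=0\) otherwise. This kernel is positive semidefinite, and
\(|K-S|\le e^{-(\log n-2r)^2/2}\) on \(U\times U\).

In \eqref{eq:I}, split \(U^m\) according to the numbers \(m_1,\dots,m_k\) of
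variables in the \(k\) disks. There are \(m!/(m_1!\cdots m_k!)\) assignments
with these numbers, and for each of them the determinant factors over the
disks. Hence \(\cI_S(\bz)=\prod_i\cI_K(z_i)=q(r)^k\). By
Lemma~\ref{lem:stable}, \(\cI_K=q(r)^k+o(n^{-k})\) uniformly on \(\Omega_0\).
Since \(A^k(\Omega_0)=A(\sqrt nB)^k(1+O(n^{-1}\log^2n))\),
\[
 \int_{\Omega_0}\cI_K\dd A^k\longrightarrow e^{-kx}.
\]

\emph{Clustered tuples.} For a nonempty proper subset \(P\) of
\(\{1,\dots,k\}\), let \(\Omega_P\) be the set of \(\bz\in\Omega\) such that
the points \(z_i\), \(i\in P\), have mutual distances greater than \(\log n\),
while every other \(z_j\) is within distance \(\log n\) of one of them. By
taking a maximal separated subfamily, we see that these sets cover
\(\Omega\setminus\Omega_0\). With \(p=|P|\),
\[
 A^k(\Omega_P)=O(n^p\log^{2k}n).
\]

Let \(\bz\in\Omega_P\). The \(p\) disks \(D_r(z_i)\), \(i\in P\), are
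disjoint. We claim that \(U\) contains a disk of radius \(r/2\) that is
disjoint from all of them. Fix \(j\notin P\), choose \(i\in P\) with
\(|z_j-z_i|\) minimal, and take
\[
 V_0=D_{r/2}\Bigl(z_j+\frac r2\,\frac{z_j-z_i}{|z_j-z_i|}\Bigr)
 \subset D_r(z_j).
\]
Since \(|z_j-z_i|>r\), the centre of \(V_0\) is farther than \(3r/2\) from
\(z_i\), so \(V_0\) misses \(D_r(z_i)\). For any other \(i'\in P\) we have
\(|z_j-z_{i'}|\ge\frac12|z_i-z_{i'}|>2r\), so \(V_0\) also misses
\(D_r(z_{i'})\). This proves the claim.

Now use \eqref{eq:IK} with \(\det K[\bz]\le1\). Apply \eqref{eq:fischer} to
these \(p+1\) disks, and Lemma~\ref{lem:disk} to each of them. By
\eqref{eq:scales},
\[
 0\le\cI_K(\bz)\le e^{k(p+1)r^2}q(r)^p\,q(r/2)\le n^{-p-1/16+o(1)}.
\]
Thus \(\int_{\Omega_P}\cI_K\dd A^k\le n^{-1/16+o(1)}\to0\) for each of the
finitely many sets \(P\).
\end{proof}

\section{Proofs of the extreme-value theorems}

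\subsection{The tail-transform normalization}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:kth}]
For \(r\ge0\),
\begin{equation}\label{eq:events}
 \{\sqrt n\,M_{n,k}\le r\}=\{N_n(r)\le k-1\}.
\end{equation}
Apply Proposition~\ref{prop:poisson} with \(r_n=\Psi^{-1}(L_n+x)\), which is
defined for large \(n\). This proves the corollary, and the theorem is the
case \(k=1\).
\end{proof}

\subsection{Inversion of the hole exponent}

\begin{lemma}[Inversion]\label{lem:inversion}
Let \(x\in\R\). If \(r_n>0\) and \(r_n^4=\beta_n+4x+o(1)\), then
\(\Psi(r_n)-L_n\to x\).
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:hole}, \(4\Psi(r)=r^4+f(r^4)+o(1)\) as \(r\to\infty\),
where
\[
 f(y)=\sqrt y\,(\log y-4a_2)-4a_1y^{1/4}-\tfrac23\log y-4a_0 .
\]
At \(v=u^2=4L_n\) we have
\[
 f(v)=2u(\ell-2a_2)-4a_1\sqrt u-\tfrac43\ell-4a_0,\qquad
 f'(v)=\frac{\ell-2a_2+1}u+O(u^{-3/2}),
\]
and \(f''=O(\ell u^{-3})\) on \([v/2,2v]\). Hence
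\(f(v)f'(v)=2(\ell-2a_2)(\ell-2a_2+1)+o(1)\), and \eqref{eq:beta} becomes
\[
 \beta_n=v-f(v)+f(v)f'(v)+o(1).
\]
In particular \(r_n^4-v=-f(v)+O(\ell^2)=O(u\ell)\). Taylor's theorem gives
\(f(r_n^4)=f(v)-f(v)f'(v)+O(\ell^3/u)\). Adding, we get
\(r_n^4+f(r_n^4)=4L_n+4x+o(1)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Both \(r_n=(\beta_n+4x)^{1/4}\) and \(r_n=\beta_n^{1/4}+x\beta_n^{-3/4}\)
satisfy \(r_n^4=\beta_n+4x+o(1)\). For either choice,
Lemma~\ref{lem:inversion}, Proposition~\ref{prop:poisson} and
\eqref{eq:events} give \(\Pp\{\sqrt n\,M_n(B)\le r_n\}\to e^{-e^{-x}}\). These
are the two stated limits. The first shows that
\(n^2M_n(B)^4=\beta_n+O_{\Pp}(1)\). Taking square roots,
\[
 nM_n(B)^2=u-\ell+2a_2+o_{\Pp}(1)
 =2\sqrt{L_n}-\tfrac12\log L_n+4-\log(4\pi)+o_{\Pp}(1).\qedhere
\]
\end{proof}

\end{document}
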